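# A short proof of the optimal data acquisition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Immorlica, Lucier, Syrgkanis and Ziani found the budget-constrained survey that minimizes the worst-case variance of the Horvitz–Thompson estimator. It samples all cheap agents with one common probability, and the others with probability proportional to $1/\sqrt{\text{cost}}$. We prove this, with the explicit constants, from the intermediate value theorem and two tangent-line inequalities. One argument covers every nontrivial budget and every cost distribution with finite mean. It also gives uniqueness and corrects a boundary case of the continuous formula.

## 1. The theorem and previous work

### The problem

There are $n$ agents with i.i.d. pairs $(c_i,Y_i)$, where $c_i>0$ is a cost and $Y_i\in[0,1]$ is the statistic of interest. The values $Y=0$ and $Y=1$ are both possible. The law of $c$ is known, but the conditional law of $Y$ given $c$ is arbitrary.

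An *allocation rule* buys an agent's datum with probability $A=A(c)\in(0,1]$. The Horvitz–Thompson estimator [5] is

$$
\frac1n\sum_{i\text{ bought}}\frac{Y_i}{A(c_i)}.
$$

It averages $n$ i.i.d. terms with mean $\mathbb EY$ and second moment $\mathbb E[Y^2/A]$. Its worst-case variance is therefore $V(A)/n$, where

$$
V(A)=\sup_Y\Big(\mathbb E[Y^2/A]-(\mathbb EY)^2\Big).
$$

Given a budget $b>0$ per agent, the problem is to minimize $V(A)$ over non-increasing rules with $\mathbb E[cA]\le b$. We assume $b<\mathbb Ec$, since otherwise $A\equiv1$ is optimal. For regular cost distributions, designing the best truthful mechanism is the same problem with virtual costs in place of costs. Section 4 includes this standard reduction.

The main theorem of [2] is the following.

**Theorem A** ([2, Theorem 1]). *Suppose $c$ takes the values $c_1<\dots<c_K$. There are $t^*\in\{0,\dots,K\}$ and $\bar A$ such that the optimal rule is*

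$$
A(c_t)=\begin{cases}\bar A,&t\le t^*,\\ \alpha/\sqrt{c_t},&t>t^*,\end{cases}
$$

*where $\alpha$ is determined by making the budget bind. The parameters $t^*$ and $\bar A$ can be computed in time $O(\log K)$.*

That paper also gives the parameters in closed form (its Theorem 4), and extends the result to atomless costs in $(0,1]$ (its Theorem 2) and to vector-valued statistics. We recover all of these. Its regression results concern a different objective and are not treated here.

### Known proofs

Roth and Schoenebeck [9] introduced the problem. They minimized the surrogate $\mathbb E[1/A]$, which gives the optimal variance up to an additive $1/n$.

The simplest proof of the exact theorem that I know of is the original one [2, Appendix B.2]. It derives both players' best responses in a zero-sum game from the Karush–Kuhn–Tucker (KKT) conditions. It then constructs and checks an equilibrium separately in three budget regimes, one of which needs an auxiliary budget and a second threshold. This takes five lemmas and three claims. The continuous version needs a further discretization argument and an external result on continuity of minimax values.

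Among later papers, Chen and Zheng [3] solve the surrogate problem for irregular discrete distributions, again through KKT conditions. Liao et al. [6] study a richer model with bias and privacy costs. Aronow and Lopatto [1] solve a related finite-population problem with equal sampling costs and a different estimator.

### What is new

The contribution is the proof in Section 2. It needs no preliminary lemmas, KKT conditions, minimax theorem or discretization, and it verifies all three budget regimes at once. Two observations make this possible.

1. A single real threshold $x$ parametrizes the solution exactly, even for discrete costs, provided $x$ may lie outside their support.
2. The worst-case data need not be located precisely. Any conditional mean between $\min(1,c/x)$ and $1$ with the right average certifies optimality.

The saddle-point viewpoint, the profile $\min(1,c/x)$ and the functions $Q,R,G$ below come from [2], where these functions arise as continuum limits. Square-root allocation is classical in stratified sampling, following Neyman [8]; see [4]. Verifying such an allocation with a tangent line to $1/a$ is also a standard device, used for example in [1].

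## 2. The proof

For $x>0$, put

$$
Q(x)=\mathbb E\min(c,\sqrt{cx}),\qquad R(x)=2\,\mathbb E\min(1,c/x),\qquad G(x)=\frac{Q(x)}{\max(1,R(x))}.
$$

**Theorem B.** *Let $c>0$ have any distribution with $0<b<\mathbb Ec<\infty$. Then $G(x)=b$ has a solution. For any solution $x$, let $s=\max(1,R(x))$. The rule*

$$
A^*=\frac1s\min\Big(1,\sqrt{x/c}\Big)
$$

*spends exactly $b$. Up to null sets, it is the unique minimizer of $V$ among all rules with $\mathbb E[cA]\le b$, monotone or not.*

**Proof.** By dominated convergence, $G$ is continuous, with limit $0$ at $0$ and limit $\mathbb Ec$ at $\infty$. So a solution $x$ exists, and $\mathbb E[cA^*]=G(x)=b$.

Write $r=\min(1,c/x)$ and $w=1/A^*=s\max(1,\sqrt{c/x})$. Then $w$ is integrable and $rw^2=s^2c/x$. Since $s/2=\max(\tfrac12,\mathbb Er)$, there is a function $q=q(c)$ with

$$
r\le q\le1,\qquad \mathbb Eq=s/2.
$$

Indeed, take $q=r$ if $\mathbb Er\ge\frac12$. Otherwise take the convex combination of $r$ and $1$ that has mean $\frac12$. Two facts follow.

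* **(a)** We have $w\ge s$, and $q=1$ wherever $w>s$. This is because $w>s$ forces $c>x$, so $r=1$.
* **(b)** We have $q=r$ wherever $A^*<1$. This is because $A^*<1$ forces either $s>1$, so $\mathbb Er>\frac12$, or $c>x$, so $r=1$.

*Upper bound.* Let $Y\in[0,1]$ be arbitrary. By (a), $Y^2w-sY\le Y(w-s)\le q(w-s)$. Also $(\mathbb EY)^2\ge s\,\mathbb EY-s^2/4$. Hence

$$
V(A^*)\ \le\ \mathbb E[q(w-s)]+\frac{s^2}4\ =\ \mathbb E[qw]-\frac{s^2}4. \tag{1}
$$

*Lower bound.* Let $A$ be any rule with $\mathbb E[cA]\le b$. Pointwise,

$$
\frac qA-qw\ \ge\ qw^2(A^*-A)\ \ge\ rw^2(A^*-A)\ =\ \frac{s^2}{x}\,(cA^*-cA). \tag{2}
$$

The first inequality says that $1/a$ lies above its tangent at $a=A^*$. It is strict where $A\ne A^*$, because $q>0$. The second follows from (b): where $q>r$, we have $A^*=1\ge A$.

The right side of (2) has nonnegative expectation, so $\mathbb E[q/A]\ge\mathbb E[qw]$. Now let $Y$, given $c$, be Bernoulli with mean $q(c)$. This choice and (1) give

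$$
V(A)\ \ge\ \mathbb E[q/A]-\frac{s^2}4\ \ge\ \mathbb E[qw]-\frac{s^2}4\ \ge\ V(A^*).
$$

The middle inequality is strict unless $A=A^*$ almost surely. ∎

## 3. Reading off the statements of [2]

### Theorem A

The rule $A^*$ is non-increasing, so it is also optimal among non-increasing rules. It has the required form, with

$$
t^*=\#\{t:c_t\le x\},\qquad \bar A=1/s,\qquad \alpha=\sqrt x/s.
$$

The budget binds. This determines $\alpha$ from $t^*$ and $\bar A$, unless $t^*=K$, when $\alpha$ plays no role.

For the running time, let $\pi_t=\Pr[c=c_t]$, $c_0=0$, $c_{K+1}=\infty$, and

$$
S_k=\sum_{t\le k}\pi_tc_t,\qquad T_k=\sum_{t>k}\pi_t\sqrt{c_t},\qquad U_k=\sum_{t>k}\pi_t.
$$

For positive $x\in[c_k,c_{k+1})$,

$$
Q(x)=S_k+T_k\sqrt x,\qquad R(x)=2(S_k/x+U_k). \tag{3}
$$

Since $Q$ is non-decreasing and $R$ is non-increasing, $G$ is non-decreasing. Set $Q(0)=G(0)=0$. Binary search finds the largest $k\le K$ with $G(c_k)\le b$ in $O(\log K)$ evaluations of (3). A solution $x$ then lies in $[c_k,c_{k+1})$, so $t^*=k$.

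This solution satisfies $Q(x)=b$ or $Q(x)=bR(x)$. By (3), these are nontrivial polynomial equations in $\sqrt x$, of degree at most one and at most three. Testing their roots gives $x$, and hence $\bar A$. This proves Theorem A. ∎

Like the binary search in [2], this count takes the partial sums as available and solves a cubic at unit cost. Tabulating the sums takes $O(K)$ time, once for all budgets. Some such convention is necessary: when $c_K/2\le b<\mathbb Ec$, we get $x=2b$ and $\bar A=b/\mathbb Ec$, which depends on every cost.

### The closed form

The two-variable functions $Q(k,\xi)$ and $R(k,\xi)$ of [2, Theorem 4] are the right sides of (3) at $x=c_k/\xi$. In our notation, that theorem first solves $Q(y)/R(y)=b$, with $y\in[c_{k^*},c_{k^*+1})$. It then prescribes:

* if $R(y)\ge1$, take $t^*=k^*$ and $\bar A=1/R(y)$ (this includes $k^*=0$, where $R(y)=2$);
* if $R(y)<1$, take $t^*=\max\{k:Q(c_k)<b\}$ and $\bar A=1$.

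Both prescriptions give $A^*$. In the first, $G(y)=b$, so we may take $x=y$.

In the second, $G(y)=bR(y)<b$, so $x>y$. Hence $R(x)<1$, $s=1$ and $Q(x)=b<Q(c_K)$. As $Q$ is strictly increasing on $[0,c_K]$, the condition $Q(c_k)<b$ means $c_k<x$. A cost equal to $x$ may be assigned to either branch of $A^*$, since the branches agree there.

### Continuous costs, with a correction

Theorem B applies directly to atomless costs in $(0,1]$. For these, [2, Theorem 2] states the same shape of rule, with

$$
x^*=\min\{1,G^{-1}(b)\},\qquad \bar A=1/\max(1,R(x^*)).
$$

This agrees with Theorem B when $b\le G(1)=\min(\mathbb Ec,\frac12)$.

In the remaining range $\frac12<b<\mathbb Ec$, the solution is $x=2b>1$, and all agents are pooled at $\bar A=b/\mathbb Ec$. Truncating the threshold at $1$ is harmless, but $\bar A$ must be computed from the untruncated $x$.

For example, take density $2c$ on $(0,1]$ and $b=3/5$. The printed formula gives $A\equiv3/4$, which spends only $1/2$ and has $V=4/9$. The optimum is $A^*\equiv9/10$, with $V=25/81$.

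### Vector-valued statistics

Let $Y\in[0,1]^d$, with the corners of the cube possible, and measure error by the sum of the coordinate variances. Apply the upper bound (1) to each coordinate. In the lower bound, let all coordinates equal the same Bernoulli variable. Both bounds are multiplied by $d$, so $A^*$ remains optimal.

## 4. Truthful payments

For completeness, here is the reduction from mechanisms to allocation rules. The argument is Myerson's [7], as adapted in [2, 9].

Let the cost distribution $F$ have largest support point $\bar c$. Suppose it has either finite support or a positive density $f$ on an interval. The *virtual cost* is, respectively,

$$
\phi(c_t)=c_t+\frac{(c_t-c_{t-1})F(c_{t-1})}{\pi_t}
\qquad\text{or}\qquad
\phi(c)=c+\frac{F(c)}{f(c)}.
$$

As in [2], assume that $F$ is *regular*, meaning that $\phi$ is increasing. In the finite case, extend $A$ to equal $A(c_t)$ on $(c_{t-1},c_t]$.

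A mechanism pays $P(c)$ upon purchase, so an honest agent has utility $u(c)=A(c)(P(c)-c)$. Individual rationality says that $u\ge0$. Truthfulness says that

$$
u(c)-u(c')\ge(c'-c)A(c')\quad\text{for all possible costs }c,c'. \tag{4}
$$

Adding (4) to its copy with $c$ and $c'$ exchanged shows that $A$ is non-increasing. Summing (4) over consecutive support points, or over increasingly fine partitions of $[c,\bar c]$, gives $u(c)\ge\int_c^{\bar c}A(z)\,dz$.

Conversely, if $A$ is non-increasing, then $u(c)=\int_c^{\bar c}A(z)\,dz$ is nonnegative and satisfies (4). By Fubini's theorem, the least expected payment that implements $A$ is therefore

$$
\mathbb E[cA]+\mathbb E\int_c^{\bar c}A(z)\,dz
=\mathbb E[cA]+\int_0^{\bar c}A(z)F(z)\,dz
=\mathbb E[\phi(c)A(c)].
$$

If $b\ge\mathbb E\phi(c)$, take $A\equiv1$. Otherwise apply Theorem B with $\phi(c)$ in place of $c$. Ties in $\phi$ do not affect its proof, since (2) is pointwise. The resulting rule is non-increasing in $c$ by regularity. With the payments

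$$
P(c)=c+\frac1{A^*(c)}\int_c^{\bar c}A^*(z)\,dz,
$$

it minimizes the worst-case variance among all truthful, individually rational mechanisms that respect the budget.
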